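\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Automorphisms and quadratic points of Shimura curves]
{On the automorphisms and the quadratic points of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotger classified the Shimura curves $V_D$ that are bielliptic and those that have
infinitely many quadratic points. We give a simpler proof of both classifications.
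The self-intersection of one Hecke correspondence (for odd $D$) and genus theory
(for even $D$) show that every automorphism of $V_D$ is of Atkin-Lehner type as soon
as the genus is at least $2$. The sign of a functional equation shows that an
elliptic quotient of degree $2$ and positive rank must be $V_D/\langle w_D\rangle$.
No fibre of bad reduction is examined.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a product $D$ of $2r\geq 2$ distinct primes and a maximal order $\cO$ in the
rational quaternion algebra $B$ of discriminant $D$. The group $\Gamma$ of elements
of norm $1$ in $\cO$ acts on the upper half-plane $\cH$, and the compact quotient
$\Gamma\backslash\cH$ has a canonical model $V_D$ over $\Q$ (\cite{Sh}). The elements
of $B$ of positive norm that normalize $\Gamma$ induce the Atkin-Lehner group
$W=\{w_m: m\mid D\}\cong C_2^{2r}$ of automorphisms of $V_D$. We always assume that
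the genus $g$ of $V_D$ is at least $2$.

Rotger found the thirty-two bielliptic curves $V_D$ and their bielliptic involutions
(\cite[Theorem 7]{Ro}). From this he obtained his main theorem, which answers a
question of Kamienny: the list of the curves $V_D$ with infinitely many quadratic
points, with their rational or elliptic quotients (\cite[Theorem 9]{Ro}). This note
proves both results in full.

The difficulty in the first result is to exclude involutions outside $W$. In
\cite{Ro} this takes separate arguments for curves without elliptic points and for
$D=2p$ and $3p$. The latter use Heegner points, the \v{C}erednik-Drinfeld theory, and
point counts modulo $109$, $67$ and $103$. Variants of these arguments, and the
decomposition of three Jacobians, deal with the other discriminants. Kontogeorgis and
Rotger (\cite{KR}) later proved that $W$ has index at most $2$ in $\Aut(V_D)$, and
index $1$ for all but five $D\leq 1500$. Further criteria and computations are in
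\cite{MR} and \cite{MPSS}.

In section 1 we prove that $\Aut(V_D)=W$ for every $D$, a statement that we have not
found in the literature. For even $D$ we let the automorphisms act on Heegner points,
an idea taken from \cite{Ro}, \cite{KR} and \cite{MR}. For odd $D$ we show that they
preserve the Hecke correspondence at $2$. Commutation with Hecke operators has been
used for modular curves by Kenku and Momose (\cite{KM}), Baker and Hasegawa
(\cite{BH}), and Dose, Lido and Mercuri (\cite{DLM1}, \cite{DLM2}). That method
passes from the Jacobian to the curve by means of a lower bound for the gonality,
which is not available for bielliptic curves. The new step here is to use a
self-intersection number instead.

In section 2 we bound $D$ by Ogg's method (\cite{O1}), as Rotger does, and read the
hyperelliptic and bielliptic curves from one table of class numbers.

Section 3 concerns quadratic points. In \cite{Ro} each quotient of genus $1$ is tested
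for local points, then for rational points, and then for its rank. It is finally
identified through the dual graph of a bad fibre. The extensions to higher level in
\cite{PS1} and \cite{PS2} rely on the same tools. We look first at the sign of the
functional equation, which discards all bielliptic involutions other than $w_D$ at
once. The remaining quotients are identified by their points of order $2$.

The numerical input consists of the Kronecker symbols and class numbers displayed
below, which can be checked by hand, and of Cremona's tables \cite{Cr}.

\medskip
{\bfseries Notations.} We write $V=V_D$ and $G=\Aut(V\otimes\C)$, and $\nu(u)$ is the
number of fixed points of $u\in G$, $u\neq 1$. Euler's function is $\varphi$, the
class number of the quadratic order of discriminant $d$ is $h(d)$, and
$e_k=\prod_{p\mid D}\bigl(1-(\frac{-k}{p})\bigr)$.

\section{The automorphisms of $V_D$}

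We quote two groups of classical facts.

\smallskip
(A) (Ribet \cite{R1}, \cite{R2}; see \cite[\S 1]{BD} for $w_D$.) The Jacobian $J$ of
$V$ is $\Q$-isogenous to $J_0(D)^{\rm new}$, and $w_D$ corresponds to the Fricke
involution. All endomorphisms of $J\otimes\C$ are defined over $\Q$, and
$\End(J)\otimes\Q$ is a product of totally real fields.

\smallskip
(B) (Eichler, Shimura; see \cite[\S 1]{O2}, \cite[\S 5]{GR}.) Let $\CM(-k)$ be the set
of points $\Gamma z$ such that the elements of $\cO$ fixing $z$ form, together with
$0$, an order of discriminant $-k$. It has $h(-k)e_k$ elements if the conductor of
this order is prime to $D$, and it is empty otherwise. Each of its points generates
the ring class field of the order over $\Q(\sqrt{-k})$. For $m>1$, the fixed locus of
$w_m$ is $\CM(-4m)$, together with $\CM(-m)$ if $m\equiv 3 \pmod 4$ and with $\CM(-4)$
if $m=2$. The elliptic points are $\CM(-4)$, of order $2$, and $\CM(-3)$, of order
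$3$, and
\begin{equation}\label{genus}
2g-2=\frac{\varphi(D)}{6}-\frac{e_4}{2}-\frac{2e_3}{3}.
\end{equation}

We start, like \cite{Ro}, from the immediate consequences of (A).

\begin{proposition}\label{basic}
The group $G$ is abelian of exponent $2$. Its elements are defined over $\Q$, and they
commute on $H^1(V(\C),\Q)$ with every correspondence. The stabilizer in $G$ of a point
has order at most $2$.
\end{proposition}

\begin{proof}
Since $g\geq 2$, the group $G$ is finite and embeds Galois-equivariantly in the units
of $\End(J\otimes\C)$. By (A), this ring is commutative, the Galois action on it is
trivial, and its units of finite order have square $1$. A stabilizer acts faithfully
on the tangent line, so it is cyclic.
\end{proof}

For the next two lemmas let $D$ be odd. Consider the Hecke correspondence
$$
T=\{(\Gamma z,\Gamma\alpha z): z\in\cH,\ \alpha\in\cO \text{ of norm } 2\}
\subset V\times V .
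$$
By strong approximation (\cite[III.4--5]{Vi}), the elements of norm $2$ form three
cosets $\Gamma\alpha$, which $\Gamma$ permutes through its quotient
$\mathrm{SL}_2(\F_2)\cong S_3$. The three points $\Gamma\alpha z$ are distinct for
general $z$. So $T$ is an irreducible curve, and its normalization is
$\Gamma_0\backslash\cH$, where $\Gamma_0$ is the stabilizer of a coset. It is
symmetric, of bidegree $(3,3)$.

Let $\Delta_u$ be the graph of $u\in G$, and let $\Delta$ be the diagonal. For
correspondences $C$, $C'$ of bidegrees $(c,c)$, $(c',c')$, the Lefschetz formula
(\cite[\S 16.1]{Fu}) reads
\begin{equation}\label{lef}
C\cdot C'=2cc'-\tr\bigl(C\circ{}^tC'\mid H^1(V(\C),\Q)\bigr).
\end{equation}

\begin{lemma}\label{key}
If $u\in G$ is not in $W$, then $T\cdot T\geq T\cdot\Delta_u\geq 0$.
\end{lemma}

\begin{proof}
Put $T'=(u\times u)(T)$. We first show that $T'\neq T$.

An element of $\Gamma/\{\pm1\}$ of order $2$ or $3$ has the same order in $S_3$,
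because $(\gamma-1)/2$ is not integral for a root of unity $\gamma\neq\pm1$. Hence the
triple cover $\Gamma_0\backslash\cH\to V$ has ramification type $(2,1)$ over the
elliptic points of order $2$ and type $(3)$ over those of order $3$. It is unramified
elsewhere. If $T'=T$, then $u$ lifts to this cover, so it preserves the elliptic
points and their orders. It therefore lifts to the universal orbifold cover $\cH$, as
a M\"obius transformation normalizing $\Gamma$. The $\Q$-span of $\Gamma$ is a
noncommutative subalgebra of the division algebra $B$, so it is $B$. By the
Skolem-Noether theorem the lift comes from $B^\times$. Thus $u\in W$, contrary to the
hypothesis.

By Proposition \ref{basic}, $T'$ and $T$ act in the same way on $H^1$. So
$T\cdot T=T\cdot T'$ by (\ref{lef}). The involution $\sigma(x,y)=(uy,ux)$ of
$V\times V$ exchanges $T$ and $T'$ and fixes $\Delta_u$ pointwise. At a point of
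$T\cap\Delta_u$, choose local equations $f$ of $T$ and $t$ of $\Delta_u$. Then
$f\circ\sigma$ is an equation of $T'$, and $f\circ\sigma\equiv f \pmod t$. Hence
$(f,f\circ\sigma)\subseteq(f,t)$, and $T$ meets $T'$ there with at least the
multiplicity with which it meets $\Delta_u$. As $T$, $T'$, $\Delta_u$ are distinct
irreducible curves, $T\cdot T'\geq T\cdot\Delta_u\geq 0$.
\end{proof}

\begin{lemma}\label{square}
We have $2\,T\cdot T=8e_3+5e_4+4e_7+8e_{15}-\varphi(D)$.
\end{lemma}

\begin{proof}
The Hecke relation at $2$ is $T\circ T=3\Delta+S$, where $S$ is the correspondence
defined by the elements $\alpha\in\cO\setminus 2\cO$ of norm $4$. By (\ref{lef}),
$$
T\cdot T=\Delta\cdot(T\circ T)=3(2-2g)+\Delta\cdot S .
$$
The point $(\Gamma z,\Gamma z)$ lies on $S$ exactly when such an $\alpha$ fixes $z$.
The trace of $\alpha$ is then $0$, $\pm1$, $\pm2$ or $\pm3$, and $\Z[\alpha]$ has
discriminant $-k=-16$, $-15$, $-12$ or $-7$. Any strictly larger quadratic order
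contains $\alpha/2$. So $\Gamma z\in\CM(-k)$, and in particular $\Gamma z$ is not
elliptic. The branches of $S$ through the point correspond to the possible $\alpha$ up
to sign:
$$
\begin{array}{c|cccc}
k&16&15&12&7\\ \hline
\alpha&2\sqrt{-1}&(1\pm\sqrt{-15})/2&1\pm\sqrt{-3}&(3\pm\sqrt{-7})/2\\
\#\CM(-k)&e_4&2e_{15}&e_3&e_7
\end{array}
$$
Each branch is the graph of a nontrivial rotation about $z$, so it is transverse to
$\Delta$. Therefore $\Delta\cdot S=e_4+4e_{15}+2e_3+2e_7$, and (\ref{genus}) gives
the formula.
\end{proof}

\begin{theorem}\label{aut}
If $g(V_D)\geq 2$, then $\Aut(V_D\otimes\C)=W$.
\end{theorem}

\begin{proof}
Let $D$ be even, and let $H$ be the Hilbert class field of $K=\Q(\sqrt{-D})$. By (B),
the abelian group $A=\Gal(H/K)$ acts simply transitively on the fixed locus
$\CM(-4D)$ of $w_D$. By Proposition \ref{basic}, $G$ acts on this set and commutes
with $A$. So it acts through a homomorphism $G\to A[2]$, whose kernel has order at
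most $2$. Genus theory gives $\#A[2]=2^{2r-1}$. Thus $\#G\leq 2^{2r}$ and $G=W$.

Let $D$ be odd, and suppose that $u\in G$ is not in $W$. Lemmas \ref{key} and
\ref{square} give
$$
\varphi(D)\leq 8e_3+5e_4+4e_7+8e_{15}\leq 25\cdot 2^{2r},
$$
so $\prod_{p\mid D}\frac{p-1}{2}\leq 25$. Since $1\cdot2\cdot3\cdot5$ and $5\cdot 6$
exceed $25$, we have $D=pq$ with $p\in\{3,5,7\}$ and $q>p$. For these three values of
$p$ the middle term is at most $68$, $64$ and $60$. The discriminants with $g\geq2$
that remain are the following.
$$
\begin{array}{c|rrrrrrrrrrr}
D&35&39&51&55&57&65&69&77&85&87&93\\ \hline
e_3&0&0&2&4&0&0&2&0&4&2&0\\
e_4&0&0&0&0&4&0&4&4&0&0&4\\
e_7&2&4&4&0&4&4&0&0&4&0&4\\
e_{15}&2&2&0&2&0&2&0&4&0&2&0\\ \hline
T\cdot T&0&4&0&4&0&-8&-4&-4&-8&-12&-12
\end{array}
$$
The last six contradict Lemma \ref{key}. The first five have $g=3$, and by (B) an
element $w\in W$ has $8$ fixed points: take $w=w_{19}$ if $D=57$ and $w=w_D$
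otherwise. This $w$ is hyperelliptic and acts as $-1$ on $H^1$. Replacing $u$ by $uw$
if necessary, we may assume that $\tr(Tu)\leq 0$. Then
$T\cdot\Delta_u\geq 6>T\cdot T$ by (\ref{lef}), which again contradicts
Lemma \ref{key}.
\end{proof}

\section{Hyperelliptic and bielliptic involutions}

An involution $v$ of $V$ is hyperelliptic if $V/\langle v\rangle$ has genus $0$, and
bielliptic if it has genus $1$. By the Hurwitz formula, these conditions mean
$\nu(v)=2g+2$ and $\nu(v)=2g-2$ respectively.

\begin{proposition}\label{bound}
Let $v$ be a hyperelliptic or bielliptic involution of $V_D$. Then, with $p$ and $q$
denoting primes, one of the following holds:
\begin{enumerate}
\item $D=2q$ with $q\leq 193$;
\item $D=pq$ is odd and $\varphi(D)\leq 216$;
\item $D=30q$ with $7\leq q\leq 31$, or $D=42q$ with $11\leq q\leq 19$.
\end{enumerate}
Moreover, $v=w_D$ or $\nu(w_D)\leq 8$.
\end{proposition}

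\begin{proof}
The group $G/\langle v\rangle$ acts faithfully on $Y=V/\langle v\rangle$. On a curve
of genus at most $1$, an involution has at most $4$ fixed points, and a group of
automorphisms of exponent $2$ has order at most $8$. This proves the last assertion
and shows that $2r\leq4$.

Let $\ell\nmid D$ be prime. The curve $V$ has good reduction at $\ell$, and the
reduction has at least $(\ell-1)\varphi(D)/12$ points over $\F_{\ell^2}$
(\cite{JL}). As $g\geq2$, the involution $v$ extends to the smooth model. Let $F$ be
the Frobenius morphism over $\F_{\ell^2}$. The numbers of fixed points of $F$ and of
$vF$ add up to
$$
2(\ell^2+1)-2\tr\bigl(F\mid (H^1)^{v}\bigr)\leq 2(\ell+1)^2,
$$
by Weil's bound on the space $(H^1)^v$, which has dimension at most $2$. For
$\ell=2,3,5,7$ we get $\varphi(D)\leq 216$, $192$, $216$, $256$ respectively.

If $2r=2$, this gives (1) or (2). If $2r=4$, then $6\mid D$, since otherwise
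$\varphi(D)\geq\varphi(770)=240$. Then either $D=210$, or we may take $\ell=5$ or $7$.
This gives (3).
\end{proof}

Table 1 lists these discriminants, omitting those with $g\leq1$. The value of $2g-2$
comes from (\ref{genus}). By (B), $\nu(w_D)$ is $h(-4D)$, plus $h(-D)$ if
$D\equiv3\pmod4$. When $\nu(w_D)\leq8$ we also give the maximum $\mu$ of $\nu(w_m)$
over the divisors $1<m<D$, again computed from (B).

\begin{table}[ht]
\centering
{\bfseries Table 1: Numbers of fixed points}\par\smallskip
{\footnotesize\setlength{\arraycolsep}{3pt}
$\begin{array}{|c|*{17}{r}|}
\hline
D&26&38&58&62&74&82&86&94&106&118&122&134&142&146&158&166&178\\
2g-2&2&2&2&4&6&4&6&4&6&6&10&10&8&12&12&10&12\\
\nu(w_D)&6&6&2&8&10&4&10&8&6&6&10&14&4&16&8&10&8\\
\mu&2&2&6&4&&8&&4&6&6&&&4&&4&&12\\ \hline
D&194&202&206&214&218&226&254&262&274&278&298&302&314&326&334&346&358\\
2g-2&16&14&16&14&18&16&20&18&20&22&22&24&26&26&24&26&26\\
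\nu(w_D)&20&6&20&6&10&8&16&6&12&14&6&12&26&22&12&10&6\\
\mu&&14&&6&&8&&10&&&14&&&&&&10\\ \hline
D&362&382&386&39&51&57&69&87&93&111&123&129&141&159&177&183&201\\
2g-2&30&28&32&4&4&4&4&8&8&12&12&12&12&16&16&20&20\\
\nu(w_D)&18&8&20&8&8&4&8&12&4&16&8&12&8&20&4&16&12\\
\mu&&4&&4&4&8&4&&12&&4&&4&&4&&\\ \hline
D&213&219&237&249&267&291&303&309&321&327&35&55&65&85&95&115&145\\
2g-2&20&24&24&24&28&32&32&32&32&36&4&4&8&8&12&12&16\\
\nu(w_D)&8&16&12&12&8&16&20&12&20&24&8&8&8&4&16&8&8\\
\mu&4&&&&4&&&&&&4&4&4&8&&12&0\\ \hline
D&155&185&205&215&235&265&77&91&119&133&161&203&217&259&143&187&209\\
2g-2&20&24&24&28&28&32&8&12&16&16&20&28&28&36&20&24&28\\
\nu(w_D)&16&16&8&28&8&8&8&8&20&4&16&16&8&16&20&8&20\\
\mu&&&0&&20&12&8&4&&4&&&4&&&8&\\ \hline
D&221&247&210&330&390&510&570&690&870&930&462&546&714&798&&&\\
2g-2&32&36&8&8&16&16&24&24&32&40&16&24&32&32&&&\\
\nu(w_D)&16&12&8&8&16&16&16&16&16&24&8&24&24&16&&&\\
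\mu&&&8&8&&&&&&&16&&&&&&\\ \hline
\end{array}$}
\end{table}

\begin{theorem}[Rotger; Ogg for the second part]\label{list}
\leavevmode
\begin{enumerate}
\item The curve $V_D$ is bielliptic exactly for the thirty-two values of $D$ in
Table 2, and its bielliptic involutions are the $w_m$ shown there.
\item The hyperelliptic involutions are $w_D$ for the twenty values
\begin{align*}
D={}&26,35,38,39,51,55,62,69,74,86,87,\\
&94,95,111,119,134,146,159,194,206,
\end{align*}
and $w_m$ for $(D,m)=(57,19)$, $(58,29)$, $(82,41)$, $(93,31)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
{\bfseries Table 2: The bielliptic involutions $w_m$}\par\smallskip
{\small
$\begin{array}{|r|r|l||r|r|l||r|r|l|}
\hline
D&g&m&D&g&m&D&g&m\\ \hline
26&2&2,13&77&5&11,77&178&7&89\\
35&3&7&82&3&82&202&8&101\\
38&2&2,19&85&5&17&210&5&30,42,70,105,210\\
39&3&13&94&3&2&215&15&215\\
51&3&3&106&4&53,106&314&14&314\\
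55&3&5&115&7&23&330&5&3,22,33,165,330\\
57&3&57&118&4&59,118&390&9&390\\
58&2&2,58&122&6&122&462&9&154\\
62&3&2&129&7&129&510&9&510\\
65&5&65&143&11&143&546&13&546\\
69&3&3&166&6&166&&&\\ \hline
\end{array}$}
\end{table}

\begin{proof}
By Theorem \ref{aut} every involution is some $w_m$. By Proposition \ref{bound} we
need only take the columns of Table 1 in which $\nu(w_D)$ or $\mu$ is at least $2g-2$.
In those columns, (B) gives the stated values of $m$.
\end{proof}

\section{Curves with infinitely many quadratic points}

A quadratic point is one defined over a field of degree at most $2$ over $\Q$. We use
the following consequence of Faltings' theorem.

\begin{theorem}[\cite{AH}, \cite{HS}]\label{ah}
A curve over $\Q$ of genus at least $2$ has infinitely many quadratic points if and
only if it has a $\Q$-morphism of degree $2$ onto $\PP^1_\Q$ or onto an elliptic
curve of positive rank over $\Q$.
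\end{theorem}

We also quote three facts on rational and real points.

\smallskip
(C) (\cite{Cr}.) An elliptic curve over $\Q$ whose conductor is a discriminant in
Table 1 has rank $0$ if the sign of its functional equation is $+1$, and rank $1$ if
the sign is $-1$. (Up to conductor $1000$ this rule fails only for the curves of rank
$2$, and none of their conductors $389,433,446,563,\dots$ occurs in Table 1.)

\smallskip
(D) (\cite[3.1.4]{Jo}, \cite[\S 5]{GR}.) Suppose that $\Q(\sqrt{-k})$ has discriminant
$-k$ and class number $1$, and that every $p\mid D$ is inert in it. Then $w_D$ maps
each point of $\CM(-k)$ to its complex conjugate, so $V/\langle w_D\rangle$ has a
rational point.

\smallskip
(E) (\cite[Proposition 1, Theorem 3]{O2}.) For $m>1$, the curve
$V/\langle w_m\rangle$ has no real point if some $p\mid D$ splits in $\Q(\sqrt m)$.
For odd $D$, the number of real components of $V/\langle w_D\rangle$ is half the sum
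of the class numbers of the quadratic orders containing $\Z[\sqrt D]$.

\begin{lemma}\label{sign}
Let $v$ be a bielliptic involution of $V$. The Jacobian of $V/\langle v\rangle$ has
rank $1$ if $v=w_D$, and rank $0$ otherwise.
\end{lemma}

\begin{proof}
By (A), this Jacobian has conductor $D$, and the sign of its functional equation is
$-\varepsilon$, where $\varepsilon$ is the eigenvalue of $w_D$ on the regular
differentials of $V/\langle v\rangle$. If $v=w_D$, then $\varepsilon=1$. Otherwise
$w_D$ induces a nontrivial involution of this curve of genus $1$. It has a fixed point
because $\nu(w_D)>0$, so $\varepsilon=-1$. Now apply Proposition \ref{bound} and (C).
\end{proof}

\begin{theorem}[Rotger]\label{main}
The curve $V_D$ has infinitely many quadratic points if and only if
$V_D/\langle w_D\rangle$ has genus at most $1$. This happens for thirty-eight values
of $D$. For the twenty values in Theorem \ref{list}(2) the quotient is $\PP^1_\Q$. For
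the other eighteen it is the elliptic curve of rank $1$ whose label in \cite{Cr} is
given in Table 3. The only other quotient of degree $2$ with infinitely many rational
points is $V_{58}/\langle w_{29}\rangle\cong\PP^1_\Q$.
\end{theorem}

\begin{table}[ht]
\centering
{\bfseries Table 3: The elliptic curves $V_D/\langle w_D\rangle$, of conductor $D$}
\par\smallskip
\begin{tabular}{|llllll|}
\hline
57A1&58A1&65A1&77A1&82A1&106B1\\
118A1&122A1&129A1&143A1&166A1&210D2\\
215A1&314A1&330E2&390A2&510D2&546C2\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By Theorem \ref{ah}, we must find the involutions $v$ for which
$Y=V/\langle v\rangle$ has genus at most $1$ and infinitely many rational points.

Suppose that $v\neq w_D$. By Lemma \ref{sign}, $Y$ must have genus $0$, so we have one
of the four pairs in Theorem \ref{list}(2). The prime $3$ splits in $\Q(\sqrt{19})$
and $\Q(\sqrt{31})$, and $2$ splits in $\Q(\sqrt{41})$. So (E) leaves only $(58,29)$.
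There $g=2$, and the canonical map identifies $Y$ with $\PP^1_\Q$. This gives no new
value of $D$, as $w_{58}$ is bielliptic.

Suppose that $v=w_D$. Theorem \ref{list} gives the thirty-eight values of $D$. Fact
(D) applies to each of them: take $k=3$ for $D=94,166$, take $k=67$ for
$D=82$, $86$, $106$, $122$, $129$, $159$, $194$, $215$, and take $k=163$ for the
rest. Thus $Y(\Q)\neq\emptyset$. Hence $Y$ is $\PP^1_\Q$ or, by Lemma \ref{sign}, an
elliptic curve $E$ of rank $1$.

It remains to identify $E$. The differentials of $V$ fixed by $w_D$ form a line, so by
(A) and (C) there is just one isogeny class of conductor $D$ and rank $1$. According
to \cite{Cr}, it consists of one curve except in the following cases.

If $D=210$, $330$, $390$, $510$ or $546$, the group
$W/\langle w_D\rangle\cong C_2^3$ acts faithfully on $E$ over $\Q$. Its translations
form a subgroup of index at most $2$, so all points of $E[2]$ are rational. Only the
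second curve of the class has this property.

If $D=65$, the class has two curves, of discriminants $65$ and $-65^2$. Since
$h(65)=h(260)=2$, fact (E) shows that $E(\R)$ has two components. The discriminant is
therefore positive, and $E$ is 65A1.

If $D=82$, the class has two curves, of discriminants $2^2\cdot41$ and $2\cdot41^2$.
The eight fixed points of $w_{41}$ map onto the four fixed points of the involution it
induces on $E$, and the differences of these four points make up $E[2]$. By (B),
$\Q(E[2])$ lies in the Hilbert class field of $\Q(\sqrt{-41})$. That field does not
contain $\sqrt2$, since the genus field is $\Q(\sqrt{-1},\sqrt{41})$. But $\Q(E[2])$
contains the square root of the discriminant of $E$, so $E$ is 82A1.
\end{proof}

{\em Remark:} The proof of Theorem \ref{main} needs Theorem \ref{aut} only to know
that a hyperelliptic involution lies in $W$. That is a result of Ogg (\cite{O2}),
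which \cite{Ro} also quotes. A reader who accepts it and wants only the quadratic
points may skip Lemmas \ref{key} and \ref{square}, Theorem \ref{aut}, and all
bielliptic involutions other than $w_D$. Clark and Stankewicz (\cite{CS}) already
stated Rotger's list in terms of $w_D$ alone, and Lemma \ref{sign} explains why this
is possible.

\smallskip
{\em Remark:} Our lists correct three misprints in the arXiv version of \cite{Ro}. The
genera of $V_{115}$ and $V_{143}$ are $7$ and $11$, and the involution of $V_{26}$
with quotient $\PP^1_\Q$ is $w_{26}$.

\end{document}
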